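\documentclass[11pt,oneside,reqno]{article}
\usepackage[top=2.54cm,bottom=3cm,right=3cm,left=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Fam}{\mathcal{P}}
\newcommand{\hilbert}{\mathcal{H}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}
\newcommand{\supn}[1]{\lVert #1\rVert_{\infty}}
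\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{Oracle inequalities for projection filters\\ over an infinite time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the projection of a nonlinear filter onto an exponential family. By construction, the projection filter is optimal only over an infinitesimal time step. We show that its error at all times is bounded by the distance of the true filter from the family, raised to any power less than one, with a constant that does not depend on the family. This holds for elliptic diffusions on compact manifolds, and for mixing Markov chains, where the constant is polylogarithmic in the number of states. We deduce that a mixing Wonham filter on $n$ states can be tracked for all time with $n^{o(1)}$ parameters. For spectral families we also show that the projection filter is asymptotically as accurate as the best approximation in the family.
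\end{abstract}

\noindent\textbf{MSC}: 93E11, 60G35, 62B11, 65M15.

\noindent\textbf{Keywords}: Nonlinear filtering, projection filters, assumed density filters, error bounds, dimension reduction, relative entropy, Hilbert projective metric.

\section{Introduction}

The conditional law of a Markov signal given noisy observations solves the Kushner--Stratonovich equation. For a chain on $n$ states this is an SDE in dimension $n-1$, the Wonham filter, and for a diffusion it is a stochastic PDE. One usually has to replace it with a recursion in far fewer variables, and then needs to know how much has been lost.

A systematic way to build such a recursion is to choose a parametric family of densities and to project each increment of the filtering equation back onto it. For exponential families this gives the \textit{projection filter} of Brigo, Hanzon and Le Gland \cite{bhl}, a form of Kushner's \textit{assumed density filter} \cite{kushner}. Its natural benchmark is an oracle which knows the true filter and reports the nearest member of the family at each time. The projection filter has no such knowledge. It evaluates the dynamics at its own, possibly wrong, state, and it inverts a Fisher matrix which degenerates near the boundary of the family. It could therefore explode, or lose the true filter, even when the family contains an excellent approximation at every instant.

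In this paper we prove that this does not happen for two basic classes of signals. If the true filter stays close to the family, then the projection filter stays close to the true filter, uniformly in time and with constants that are the same for every family.

\subsection{Discussion of known results}

Time-uniform error bounds are usually derived from filter stability. Atar and Zeitouni \cite{az} introduced the Hilbert projective metric for the study of stability, and Le Gland and Oudjane \cite{lgo} used it to sum local errors in discrete time. Chigansky and Van Handel \cite{cvh} treated Wonham filters with misspecified parameters. Our starting point is the work of Cohen and Fausti \cite{cf}, who proved that the Wonham filter contracts pathwise in the Hilbert metric and deduced error bounds for general approximate filters. They point to high-dimensional chains, and to diffusions on compact spaces, as the cases one would like to reach.

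The bounds in \cite{cf} are \textit{a posteriori}. They involve the residual along the path of the approximate filter, divided by its components, and so they do not say in advance whether a given family will work. The relative entropy bound of Boyen and Koller \cite{bk} likewise assumes that the projection error along the approximate path is small, and the residual estimates in \cite{bhl} are local in time. Among \textit{a priori} results, Brigo \cite{brigo95} studied the Gaussian family for small observation noise. Azimi-Sadjadi and Krishnaprasad \cite{ask} analyzed a particle version over finitely many steps, when the true filter stays near a fixed family.

The question of the sense in which projection filters are optimal is recounted in \cite{brigo22}. Armstrong, Brigo and Rossi Ferrucci \cite{abr} answered it for small times. Brigo and Pistone \cite{bp} distinguished this local optimality from global optimality, meaning agreement with the oracle. They proved that the two coincide for the Fokker--Planck equation, without observations, when the sufficient statistics are eigenfunctions of the generator. We know of no published comparison with the oracle that holds with observations and is uniform in the family or in time.

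\subsection{Main contributions and organization of the paper}

Our main result is an oracle inequality over the infinite horizon (Theorem~\ref{thm:oracle}). It reduces the design of a projection filter to a static approximation problem. We solve that problem for mixing Wonham filters, and obtain a reduction from $n$ to $\exp(C(\log\log n)^3)$ parameters at any fixed accuracy (Theorem~\ref{thm:reduction}). For diffusions and spectral families we obtain time-uniform bounds in the Hilbert metric, and we show that on bounded intervals the oracle is matched with constant one (Theorem~\ref{thm:optimal}).

The proofs follow the relative entropy $K$ of the \textit{approximate} filter with respect to a member of the family close to the true one. With the arguments in this order, the projection drops out of the dynamics. This device comes from Dafermos' weak--strong stability method \cite{dafermos} and Levermore's entropy closures \cite{levermore}; see also \cite{afg}. The known supermartingale property of relative entropy in filtering, due to Clark, Ocone and Coumarbatch \cite{coc}, concerns the opposite order. We observe that in our order it is $1-e^{-K}$ that the observations cannot increase on average. A second ingredient is an interpolation argument of Landau--Kolmogorov type: a space which approximates the log-density of the true filter also approximates its drift and diffusion coefficients.

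Section~\ref{sec:setup} contains the set-up and the statements. In Section~\ref{sec:entropy} we compute the dynamics of the relative entropy and prove global existence. The three theorems are proved in Sections~\ref{sec:bounds}, \ref{sec:reduction} and~\ref{sec:optimal}. Moment estimates for the true filter are collected in Appendix~\ref{app:moments}.

\section{Filtering set-up and main results}\label{sec:setup}

Let $X$ be a Markov process on a state-space $\Sp$, with generator $L$ and initial law $\mu$. We observe
\[
Y_t=\int_0^t h(X_s)\ds+W_t,
\]
where $h:\Sp\to\R^k$ and $W$ is a standard Brownian motion independent of $X$. Let $\{\Y_t\}$ be the completed filtration of $Y$. We fix a probability measure $\nu$ of full support and identify measures with their $\nu$-densities. Thus $p(\varphi)=\int\varphi p\di\nu$, and $L^*$ is the adjoint of $L$ in $L^2(\nu)$.

\medskip\noindent\textbf{(A1).} \textit{One of the following holds.}
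\begin{itemize}
\item[(W)] \textit{$\Sp=\{1,\dots,n\}$, and for some $0<\gamma\le\Gamma$ the jump rates satisfy $\gamma\nu_j\le L_{ij}\le\Gamma\nu_j$ for $i\ne j$. The density of $\mu$ takes values in $[\gamma/\Gamma,\Gamma/\gamma]$.}
\item[(D)] \textit{$\Sp$ is a compact connected smooth Riemannian manifold of dimension $d$ without boundary, $\nu$ is its normalized volume, and $L=\Delta+b\cdot\nabla$. The vector field $b$ and the sensor $h$ are smooth, and $\mu$ is a smooth positive density.}
\end{itemize}
Every chain with positive off-diagonal rates and a positive initial law satisfies (W), with $\nu$ uniform, for some $\gamma,\Gamma$. In case (W) we set $J_{ij}=L_{ij}$ for $i\neq j$, $J_{ii}=\gamma\nu_i$ and $\lambda_i=\sum_jJ_{ij}\in[\gamma,\Gamma]$. Then
\begin{equation}\label{eq:J}
L=J-\lambda,\qquad \gamma\,\nu(f)\le J^*f\le\Gamma\,\nu(f)\quad\text{for all }f\ge0 .
\end{equation}
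A \textit{test function} is any function in case (W), and any smooth function in case (D).

The optimal filter $\pi_t=\Prob(X_t\in\cdot\,|\,\Y_t)$ satisfies, for all test functions $\varphi$,
\begin{equation}\label{eq:KS}
\di\pi_t(\varphi)=\pi_t(L\varphi)\dt+\Cov_{\pi_t}(\varphi,h)\cdot\big(\di Y_t-\pi_t(h)\dt\big),
\end{equation}
and $B_t=Y_t-\int_0^t\pi_s(h)\ds$ is a $\{\Y_t\}$-Brownian motion \cite{bc}. We have $\pi_t=\rho_t/\nu(\rho_t)$, where $\di\rho_t=L^*\rho_t\dt+\rho_th\cdot\di Y_t$ and $\rho_0=\mu$. The density $\rho_t$ is positive. In case (D) it is smooth, with all spatial derivatives continuous in $t$, since $e^{-h\cdot Y_t}\rho_t$ solves a linear parabolic equation. The log-density $U_t=\log\rho_t$ satisfies
\begin{equation}\label{eq:U}
\di U_t=A_t\dt+h\cdot\di Y_t,\qquad A_t=\frac{L^*\pi_t}{\pi_t}-\frac12|h|^2 .
\end{equation}

We approximate $\pi_t$ within the exponential family $\Fam_V=\{e^v/\nu(e^v):v\in V\}$, where $V$ satisfies the following assumption.

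\medskip\noindent\textbf{(A2).} \textit{$V$ is a finite-dimensional space of test functions containing the constants. In case} (D), \textit{no nonconstant element of $V$ attains its maximum on a set of positive volume.}

\medskip\noindent The last condition holds, for instance, for every space of real-analytic functions. The \textit{projection filter} is the $\Fam_V$-valued process which solves \eqref{eq:KS} on $V$:
\begin{equation}\label{eq:PF}
\di p_t(\varphi)=p_t(L\varphi)\dt+\Cov_{p_t}(\varphi,h)\cdot\big(\di Y_t-p_t(h)\dt\big),\qquad\varphi\in V .
\end{equation}
Let $1,c_1,\dots,c_m$ be a basis of $V$ and let $p^\theta\propto e^{\theta\cdot c}$. The map $\theta\mapsto p^\theta(c)$ is a diffeomorphism from $\R^m$ onto the interior of the convex hull of $c(\Sp)$ \cite[Chapter~9]{bn}. Hence \eqref{eq:PF} is an SDE with smooth coefficients on an open set, and has a unique solution up to an explosion time $\zeta$. We call $p_0$ \textit{matched} if $p_0(\varphi)=\mu(\varphi)$ for all $\varphi\in V$.

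If the components of $h$ lie in $V$, say $h_j=\theta^{(j)}\cdot c+\text{const}$, It\^o's formula turns \eqref{eq:PF} into
\[
\di\theta_t=\Cov_{p_t}(c,c)^{-1}\Big(p_t(Lc)-\tfrac12\Cov_{p_t}(c,|h|^2)\Big)\dt+\sum_j\theta^{(j)}\di Y^j_t .
\]
This is the Fisher metric projection filter of \cite[Theorem~6.3]{bhl}, as implemented in \cite{ezs}. For general $h$, \eqref{eq:PF} is the It\^o assumed density filter. Our results cover both.

\begin{notation}
We write $\osc\varphi=\max\varphi-\min\varphi$. For positive densities $p,q$, the Hilbert projective distance is $\hilbert(p,q)=\osc\log(p/q)$, the relative entropy is $K(p|q)=p(\log(p/q))$, and $\tv{p-q}=\frac12\nu(|p-q|)$. We use freely that
\[
|(p-q)(\varphi)|\le\tv{p-q}\osc\varphi,\qquad \tv{p-q}^2\le\tfrac12K(p|q),\qquad\tv{p-q}\le\hilbert(p,q).
\]
Variances and covariances of two $\R^k$-valued functions are summed over components. For semimartingales, $\di Z\le\di Z'$ means that $Z'-Z$ is nondecreasing.

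Positive constants $c,C$ may change from line to line and may depend on exponents fixed in the statement at hand. They never depend on $V$ or $t$. In case (D) they depend on the model. In case (W) they depend on the model only through $\gamma$, $\Gamma$, $k$ and $\supn h$, and in particular not on $n$.
\end{notation}

\subsection{Main results}

Define a seminorm by $[\varphi]=\osc\varphi$ in case (W) and $[\varphi]=\osc\varphi+\supn{\nabla\varphi}$ in case (D), and let $\dist(\varphi,V)=\inf_{v\in V}[\varphi-v]$. The \textit{oracle error} of the family is
\[
\eps_V=\sup_{t\ge0}\E\big[\dist(\log\pi_t,V)^2\big]^{1/2}.
\]
In case (W), $\dist(\log\pi_t,V)=\inf_{q\in\Fam_V}\hilbert(\pi_t,q)$. Finally, let $\Theta=1$ in case (D), and in case (W) let
\begin{equation}\label{eq:Theta}
\Theta=n_\nu^S,\qquad n_\nu=1+\log\frac1{\min_i\nu_i},\qquad S=\max\Big\{2,\frac{16\supn h^2}{\gamma}\Big\}.
\end{equation}
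For uniform $\nu$ we have $n_\nu=1+\log n$.

\begin{thm}[Oracle inequality]\label{thm:oracle}
Assume {\rm(A1)} and let $\beta\in(0,1)$. There are constants $c,C$ with the following property. For every $V$ satisfying {\rm(A2)} and every $p_0\in\Fam_V$, the projection filter exists for all time, and
\[
\E\tv{\pi_t-p_t}^2\le C\,\Theta\,\eps_V^{2\beta}+Ce^{-ct/\Theta}\qquad\text{for all }t\ge0 .
\]
If $p_0$ is matched, the last term can be omitted.
\end{thm}

Nothing is assumed about the dimension of $V$, the conditioning of the Fisher matrix, the path of $p_t$ or the signal-to-noise ratio.

\begin{thm}[Dimension reduction for the Wonham filter]\label{thm:reduction}
Assume {\rm(W)}. For every $\eps\in(0,\frac12)$ there is a space $V$, containing the constants and the components of $h$, such that
\[
\dim V\le\exp\big(C\log^3(n_\nu/\eps)\big)\qquad\text{and}\qquad\sup_{t\ge0}\E\tv{\pi_t-p_t}^2\le\eps^2
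\]
for the projection filter with matched initial condition.
\end{thm}

The approximation is in total variation, so it concerns the whole posterior on $n$ states. The space $V$ is built explicitly from $L$, $h$ and $\mu$.

In case (D), for $N\ge1$, let $V_N$ be the span of the eigenfunctions of $-\Delta$ with eigenvalue at most $N^2$. These are trigonometric polynomials on a torus and polynomials on a sphere.

\begin{thm}[Asymptotic optimality]\label{thm:optimal}
Assume {\rm(D)}. Then $V_N$ satisfies {\rm(A2)}. Let $p^N$ be the projection filter on $\Fam_{V_N}$ with matched initial condition.
\begin{itemize}
\item[(i)] For every $m\ge1$, \ $\displaystyle\sup_{t\ge0}\E\Big[\tanh\frac{\hilbert(\pi_t,p_t^N)}4\Big]\le C_mN^{-m}$.
\item[(ii)] For all $T,\delta>0$, with probability tending to one as $N\to\infty$,
\[
\int_0^TK(\pi_t|p^N_t)\dt\le(1+\delta)\int_0^T\inf_{q\in\Fam_{V_N}}K(\pi_t|q)\dt+e^{-N^{3/2}} .
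\]
\end{itemize}
\end{thm}

\begin{rmk}
In Theorem~\ref{thm:oracle} the oracle error is measured in a stronger distance than the filter error, and the exponent is slightly less than one. Theorem~\ref{thm:optimal}(ii) has neither loss, and its additive term is smaller than every exponential in $N$. We do not know whether $\beta=1$ is possible in Theorem~\ref{thm:oracle}, or whether the factor $\Theta$ is needed. Theorem~\ref{thm:reduction} counts the variables of the filter, not the cost of evaluating its coefficients. Noncompact state-spaces are not treated here.
\end{rmk}

\section{Contraction in relative entropy}\label{sec:entropy}

\subsection{Entropy production}

For positive densities $p,q$ which are test functions, let $f=p/q$ and
\[
I(p|q)=q(Lf-fL\log f).
\]
In case (D) this is the relative Fisher information $p(|\nabla\log f|^2)$.

\begin{lemma}\label{lemma:lsi}
In case {\rm(W)}, $I(p|q)\ge\gamma K(p|q)$. In case {\rm(D)}, $I(p|q)\ge c\,\frac{\min q}{\max q}K(p|q)$.
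\end{lemma}
\begin{proof}
In case (W), $I(p|q)=\sum_{i,j}\nu_iq_iJ_{ij}\big(f_j-f_i-f_i\log(f_j/f_i)\big)$, and each term is nonnegative. Using $J_{ij}\ge\gamma\nu_j$ and summing over $i$,
\[
I(p|q)\ge\gamma\sum_j\nu_j\big(f_j-1-\log f_j+K(p|q)\big)\ge\gamma K(p|q).
\]
In case (D), $\nu$ satisfies a logarithmic Sobolev inequality. By the Holley--Stroock lemma so does $q$, with the constant multiplied by at most $\max q/\min q$; see \cite[Chapters~5 and~6]{bgl}.
\end{proof}

\subsection{Dynamics of the relative entropy}

The true filter does not lie in $\Fam_V$, so we compare $p_t$ with a process that does. A \textit{comparison process} is a process of the form
\[
q_t=\frac{e^{w_t}}{\nu(e^{w_t})},\qquad w_t=w_0+\int_0^t\alpha_s\ds+g\cdot Y_t,
\]
where $w_0\in V$, $g\in V^k$, and $\alpha$ is $V$-valued, progressively measurable and has locally bounded paths. In view of \eqref{eq:U}, we define its \textit{residual} and its sensor error by
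\[
r_t=\alpha_t-\frac{L^*q_t}{q_t}+\frac12|g|^2,\qquad \chi=\supn{h-g}.
\]
From now on $K=K(p_t|q_t)$ and $I=I(p_t|q_t)$, and we often drop the time index.

\begin{prop}\label{prop:dK}
Let $\Pi$ be the orthogonal projection onto $V$ in $L^2(p_t)$. Put $v=\log(p/q)$, $D=(p-q)(g)$ and $G=\Cov_p(v,h)-D$. For $t<\zeta$,
\begin{align}
\di K&=\Big(-I-(p-q)(r)+\tfrac12\Var_p(\Pi(h-g))-\tfrac12|D|^2-D\cdot p(h-g)\Big)\dt\nonumber\\
&\quad+G\cdot\big(\di Y-p(h)\dt\big).\label{eq:dK}
\end{align}
Moreover,
\begin{equation}\label{eq:G}
|G|\le2\supn hK+2\chi\tv{p-q}.
\end{equation}
\end{prop}
\begin{proof}
Write $\di\tilde B=\di Y-p(h)\dt$ and $K=p(\log p)-p(w)+\log\nu(e^w)$. As a function of the moments $p(c)$, the entropy $p(\log p)$ is the Legendre transform of $\theta\mapsto\log\nu(e^{\theta\cdot c})$. Its gradient is therefore $\theta$, and its Hessian is $\Cov_p(c,c)^{-1}$. Since $\log p$ and $w$ lie in $V$, It\^o's formula and \eqref{eq:PF} give
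\begin{align*}
\di\, p(\log p)&=\big(p(L\log p)+\tfrac12\Var_p(\Pi h)\big)\dt+\Cov_p(\log p,h)\cdot\di\tilde B,\\
\di\, p(w)&=\big(p(Lw)+p(\alpha)+\Cov_p(g,h)\big)\dt+\Cov_p(w,h)\cdot\di\tilde B+p(g)\cdot\di Y,\\
\di\log\nu(e^w)&=\big(q(\alpha)+\tfrac12\Var_q(g)\big)\dt+q(g)\cdot\di Y.
\end{align*}
We have $(p-q)(L^*q/q)=q(Lf)=I+p(Lv)$, and so
\begin{equation}\label{eq:crude}
p(Lv)-(p-q)\big(\alpha+\tfrac12|g|^2\big)=-I-(p-q)(r).
\end{equation}
As $g\in V^k$, we also have $\frac12\Var_p(\Pi h)-\Cov_p(g,h)=\frac12\Var_p(\Pi(h-g))-\frac12\Var_p(g)$. Finally,
\[
\tfrac12(p-q)(|g|^2)-\tfrac12\Var_p(g)+\tfrac12\Var_q(g)=D\cdot p(g)-\tfrac12|D|^2 ,
\]
and $D\cdot(p(g)\dt-\di Y)=-D\cdot\di\tilde B-D\cdot p(h-g)\dt$. Collecting terms yields \eqref{eq:dK}.

For \eqref{eq:G}, note that $f\log f-f+1$ is nonnegative with $q$-integral $K$, and that
\[
G=q\big((f\log f-f+1)(h-p(h))\big)+(p-q)(h-g).\qedhere
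\]
\end{proof}

Under $\Prob$, the last term of \eqref{eq:dK} has a drift of no definite sign. We compensate for it with a concave transformation. Let $\Phi(0)=0$ and
\[
\Phi'(x)=(1+x/S)^{-S}\ \text{ in case (W)},\qquad\Phi'(x)=e^{-x}\ \text{ in case (D)},
\]
with $S$ as in \eqref{eq:Theta}. In case (D) we set $S=\infty$. In both cases $\Phi''=-\Phi'/(1+x/S)$, and
\begin{equation}\label{eq:Phi}
\tfrac12\min\{x,1\}\le\Phi(x)\le\min\{x,2\},\qquad x\Phi'(x)\le\Phi(x).
\end{equation}

\begin{corollary}\label{cor:dPhi}
Let $\eta=q(g)-\pi(h)$. For $t<\zeta$,
\[
\di\Phi(K)\le\Phi'(K)\Big(-I-(p-q)(r)+D\cdot\eta+|\eta|^2+\tfrac32\chi^2+\frac{2\supn h^2}{S}K\Big)\dt+\Phi'(K)\,G\cdot\di B .
\]
\end{corollary}
\begin{proof}
Let $\xi=p(h-g)$ and $y=p(h)-\pi(h)=D+\xi+\eta$, so that $\di Y-p(h)\dt=\di B-y\dt$. By It\^o's formula, the drift of $\Phi(K)$ involves $G$ only through $\Phi'(K)$ times
\[
-G\cdot y-\frac{|G|^2}{2(1+K/S)}\le\frac12\Big(1+\frac KS\Big)|y|^2\le\frac12|y|^2+\frac{2\supn h^2}SK .
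\]
Now $\frac12|y|^2-\frac12|D|^2-D\cdot\xi=D\cdot\eta+\frac12|\xi+\eta|^2$, while $|\xi|\le\chi$ and $\Var_p(\Pi(h-g))\le\chi^2$.
\end{proof}

\begin{rmk}
To see the mechanism, take a finite chain, $V=\R^n$ and $q=\pi$. Then $p$ is a wrongly initialized Wonham filter, and \eqref{eq:dK} gives the identity
\[
\di(1-e^{-K})=-e^{-K}\Big(I+\tfrac12|\Cov_p(v,h)|^2\Big)\dt+e^{-K}G\cdot\di B .
\]
Corollary~\ref{cor:dPhi} says that the projection filter inherits this dissipation, up to errors controlled by the comparison process alone.
\end{rmk}

\subsection{Global existence}

\begin{prop}\label{prop:existence}
Under {\rm(A1)} and {\rm(A2)}, $\zeta=\infty$ almost surely. Let $H_t=p_t(\log p_t)$. In case {\rm(W)}, $H_t\le n_\nu$. In case {\rm(D)}, $\E[H_t\,|\,\Y_s]\le C$ whenever $s+1\le t\le s+2$.
\end{prop}
\begin{proof}
In case (W) the bound is immediate. The convex hull of $c(\Sp)$ is a polytope, and each of its finitely many facets has the form $\{p(\varphi)=0\}$ for some nonzero $\varphi\in V$ with $\varphi\ge0$. We have $p(L\varphi)\ge-\Gamma p(\varphi)$ and $|\Cov_p(\varphi,h)|\le2\supn hp(\varphi)$. Thus $\log p_t(\varphi)$ has drift bounded below and bounded diffusion coefficient, and cannot reach $-\infty$ in finite time.

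In case (D), apply Proposition~\ref{prop:dK} with $w=0$ and $g=0$. Then $K=H$, $r=\diver b$ and $|G|\le C(1+H)$, so the drift of $H$ under $\Prob$ is at most $-I+C(1+H)$, where $I=4\nu(|\nabla\sqrt p|^2)$. By Jensen's inequality and the Sobolev embedding into $L^{2+2/d}$,
\[
H\le d\log\nu(p^{1+1/d})\le(d+1)\log\big(C(1+I)\big).
\]
Hence $I\ge cH^2-C$, and
\begin{equation}\label{eq:dH}
\di H_t\le(C-cH_t^2)\dt+G_t\cdot\di B_t .
\end{equation}
As $H\ge0$, optional stopping gives $\Prob(\sup_{t<\zeta\wedge T}H_t> x)\le(H_0+CT)/x$.

It remains to check that the entropy of $p^{\theta_j}$ tends to infinity if $|\theta_j|\to\infty$. We may assume $\theta_j/|\theta_j|\to\bar\theta$. Let $\varphi=\bar\theta\cdot c$ and $O_x=\{\varphi\ge\max\varphi-x\}$. Since $\nu$ has full support, $p^{\theta_j}(O_x)\to1$ for each $x>0$. By (A2), $\nu(O_x)\to0$ as $x\downarrow0$. The inequality $p(\log p)\ge p(O_x)\log(1/\nu(O_x))-\log2$ gives the claim, and so $\zeta=\infty$.

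Finally, by \eqref{eq:dH} the drift of $(t-s)^2H_t$ is at most
\[
2(t-s)H_t-c(t-s)^2H_t^2+C(t-s)^2\le 1/c+C(t-s)^2 .
\]
Localization and Fatou's lemma give the conditional bound.
\end{proof}

\section{Time-uniform error bounds}\label{sec:bounds}

In this section we prove Theorem~\ref{thm:oracle}. We may assume $\eps_V\le1$, as otherwise the bound is trivial.

\subsection{Approximating the dynamics of the true filter}

For $s\ge0$, let $\Prob^s$ be the measure with density $\exp(-\int_s^{s+2}\pi_u(h)\cdot\di B_u-\frac12\int_s^{s+2}|\pi_u(h)|^2\di u)$. It agrees with $\Prob$ on $\Y_s$, and makes $(Y_{s+u}-Y_s)_{u\le2}$ a Brownian motion independent of $\Y_s$. As $h$ is bounded, for all $Z\ge0$,
\begin{equation}\label{eq:girsanov}
\E^s[Z|\Y_s]^2\le C\,\E[Z^2|\Y_s],\qquad\E[Z|\Y_s]^2\le C\,\E^s[Z^2|\Y_s].
\end{equation}

Let $\mathcal A$ be the smallest algebra of function-valued processes which contains $1,h_1,\dots,h_k$ and is closed under the operation $\mathsf TF=\rho^{-1}L^*(\rho F)$. Note that $A=\mathsf T1-\frac12|h|^2\in\mathcal A$, and that
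\[
\di\rho=\rho\,(\mathsf T1\dt+h\cdot\di Y),\qquad\di\rho^{-1}=\rho^{-1}\big((|h|^2-\mathsf T1)\dt-h\cdot\di Y\big).
\]
By the product rule and induction, every $F\in\mathcal A$ satisfies $\di F=F^0\dt+\sum_jF^j\di Y^j$ with $F^0,\dots,F^k\in\mathcal A$.

Put $R_t=1/\min\pi_t$ in case (W) and $R_t=\max\pi_t/\min\pi_t$ in case (D). The next lemma involves only the true filter, and is proved in Appendix~\ref{app:moments}.

\begin{lemma}\label{lemma:moments}
For every $m\ge1$ and every fixed expression $F\in\mathcal A$,
\[
\sup_{t\ge0}\E\big[(R_t+[U_t]+\supn{F_t}+[F_t])^m\big]\le C .
\]
Moreover, $\E[R_t\,|\,\Y_s]\le C$ whenever $s+1\le t\le s+2$.
\end{lemma}

The oracle error measures only the distance of $U_t$ from $V$. We now show that it also controls both coefficients in \eqref{eq:U}.

\begin{lemma}\label{lemma:interpolation}
For every $\beta\in(0,1)$,
\[
\sup_{t\ge0}\E\big[\dist(A_t,V)^2\big]^{1/2}+\max_j\dist(h_j,V)\le C\eps_V^\beta .
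\]
\end{lemma}
\begin{proof}
Fix $t$ and an integer $m$ with $m/(m+1)\ge\beta$. For $s\in[0,1]$, let $u(s)=\E^t[U_{t+s}-U_t\,|\,\Y_t]$. Put $A^{(1)}=A$, and let $A^{(j+1)}\in\mathcal A$ be the $\mathrm{d}t$-coefficient of $A^{(j)}$. By Lemma~\ref{lemma:moments} and \eqref{eq:girsanov}, the integrals against $Y$ are true martingales under $\Prob^t$. Therefore
\[
u^{(j)}(s)=\E^t\big[A^{(j)}_{t+s}\,\big|\,\Y_t\big],\qquad u'(0)=A_t,\qquad\E\big[[u^{(m+1)}(s)]^2\big]\le C .
\]
Choose numbers $k_0,\dots,k_m$ such that $\sum_ik_iP(i)=P'(0)$ for all polynomials $P$ of degree at most $m$. For $0<\tau\le1/m$, Taylor's formula gives
\[
\Big[A_t-\frac1\tau\sum_{i=0}^mk_iu(i\tau)\Big]\le C\tau^{m-1}\int_0^{m\tau}[u^{(m+1)}(s)]\ds .
\]
Since $\dist(\cdot,V)$ is a continuous seminorm, Jensen's inequality gives
\[
\dist(u(s),V)\le\E^t[\dist(U_{t+s},V)\,|\,\Y_t]+\dist(U_t,V).
\]
By \eqref{eq:girsanov}, the right-hand side has $L^2(\Prob)$ norm at most $C\eps_V$. So $\dist(A_t,V)$ has $L^2(\Prob)$ norm at most $C(\eps_V/\tau+\tau^m)$. Take $\tau=\eps_V^{1/(m+1)}/m$, or let $\tau\to0$ if $\eps_V=0$.

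By \eqref{eq:U}, $h\cdot Y_1=U_1-U_0-\int_0^1A_s\ds$, so $\dist(h\cdot Y_1,V)$ has $L^2(\Prob)$ norm at most $C\eps_V^\beta$. Under $\Prob^0$ the vector $Y_1$ is standard Gaussian, and hence $h_j=\E^0[Y_1^j\,(h\cdot Y_1)]$. The Jensen and Cauchy--Schwarz inequalities give $\dist(h_j,V)\le\E^0[|Y_1^j|\dist(h\cdot Y_1,V)]\le C\eps_V^\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}

Global existence is Proposition~\ref{prop:existence}. We prove the bound in four steps.

\medskip\noindent\textit{Step 1: the comparison process.}
For a test function $\varphi$, let $\hat\varphi\in V$ be a measurably selected minimizer of $[\varphi-\hat\varphi]$, normalized by $\nu(\varphi-\hat\varphi)=0$. Then $\supn{\varphi-\hat\varphi}\le[\varphi-\hat\varphi]\le[\varphi]$. Let $g_j=\hat h_j$, so that $\supn g\le C$, and define
\[
\di w_t=\alpha_t\dt+g\cdot\di Y_t,\qquad\alpha_t=\hat A_t+\hat U_t-w_t,\qquad w_0=\hat U_0 .
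\]
Let $a=U-w$ and $z=(A-\hat A)+(U-\hat U)$. Then $A-\alpha=z-a$, and
\begin{equation}\label{eq:a}
a_t=e^{-t}a_0+\int_0^te^{-(t-s)}z_s\ds+(h-g)\cdot\int_0^te^{-(t-s)}\di Y_s .
\end{equation}
Define the error term and the weight
\[
\Err_t=[a_t]+[A_t-\alpha_t]+\chi,\qquad\Lambda_t=1+R_t+[U_t]+[A_t].
\]
The last integral in \eqref{eq:a} has bounded moments of all orders. Lemma~\ref{lemma:interpolation} therefore gives $\E\,\Err_t^2\le C\eps_V^{2\beta}$ for every $\beta<1$. Since $[z]\le[A]+[U]$, Lemma~\ref{lemma:moments} shows that all moments of $\Err_t$ and $\Lambda_t$ are bounded uniformly in $t$ and $V$. By H\"older's inequality, $\E[\Lambda^3\Err^2]\le(\E\,\Err^2)^{\beta}(\E[\Lambda^{3/(1-\beta)}\Err^2])^{1-\beta}$. Replacing $\beta$ by $\sqrt\beta$, we obtain
\begin{equation}\label{eq:source}
\sup_{t\ge0}\E\big[\Lambda_t^3\Err_t^2\big]\le C\eps_V^{2\beta}.
\end{equation}
Note also that $\hilbert(\pi,q)=\osc a\le\Err$, and so $|\eta|\le\chi+2\supn h\tv{\pi-q}\le C\Err$.

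\medskip\noindent\textit{Step 2: the drift.} We claim that
\begin{equation}\label{eq:drift}
\di\Phi(K)\le\Big(-\tfrac14\Phi'(K)\,I\,\mathbf 1_{\{\Err\le1\}}+C\Lambda^3\Err^2\Big)\dt+\Phi'(K)\,G\cdot\di B .
\end{equation}
The residual can be written as
\[
r=(\alpha-A)+\tfrac12\big(|g|^2-|h|^2\big)+\tilde r,\qquad\tilde r=\frac{L^*\pi}\pi-\frac{L^*q}q ,
\]
and its first two terms have oscillation at most $C\Err$.

In case (D), $\tilde r=q^{-1}\diver(q\nabla a)+(\nabla U-b)\cdot\nabla a$. Integration by parts shows that the integral of the first term against $p-q$ is $-p(\nabla v\cdot\nabla a)$. Hence
\begin{equation}\label{eq:res}
|(p-q)(r)|+|D\cdot\eta|\le\Err\sqrt I+C\Lambda\Err\tv{p-q}.
\end{equation}
In case (W), $\tilde r=J^*\pi/\pi-J^*q/q$. The two ratios agree up to a factor $e^{\pm[a]}$, and the first is at most $\Gamma R$ by \eqref{eq:J}. So \eqref{eq:res} holds in this case too, provided $\Err\le1$.

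Suppose $\Err\le1$. Lemma~\ref{lemma:lsi} gives $K\le CRI$ in both cases, so the right-hand side of \eqref{eq:res} is at most $C\Lambda^{3/2}\Err\sqrt I\le\frac12I+C\Lambda^3\Err^2$. By the choice of $S$, we also have $2\supn h^2K/S\le I/8$. Corollary~\ref{cor:dPhi} now gives \eqref{eq:drift}.

Suppose $\Err>1$. As $\Phi'\le1$ and $K\Phi'(K)\le2$, it suffices to show that $-I-(p-q)(r)\le C\Lambda\Err^2$. In case (D) this follows from \eqref{eq:res}. In case (W) we use the left-hand side of \eqref{eq:crude}. From $I(p|1)\ge0$ we get $p(L\log p)\le p(L^*1)\le\Gamma$. Moreover, $|Lw|\le\Gamma([U]+\Err)$ and $[\alpha]\le[A]+\Err$. This proves \eqref{eq:drift}.

\medskip\noindent\textit{Step 3: linearization.}
Let $Z=\Phi(K)+\chi^2$ and $\sigma_0=2\supn h+1$. By \eqref{eq:G} we have $|G|\le\sigma_0K+\chi^2$. By \eqref{eq:Phi}, we can thus write $\Phi'(K)G=Z\sigma$ with $|\sigma_t|\le\sigma_0$.

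Fix $M\ge1$. Call a time $t$ \textit{good} if $R_t\le M$ and, in case (D), also $H_t\le M$. Let $\mathcal B_s$ be the event that the good times in $[s+1,s+2]$ have Lebesgue measure less than $\frac12$. By Lemma~\ref{lemma:moments}, Proposition~\ref{prop:existence} and Markov's inequality, $\Prob(\mathcal B_s|\Y_s)\le C/M$. We choose $M$, independently of $V$, so that this is at most $\frac14e^{-2\sigma_0^2}$.

At a good time with $\Err\le1$, we have $I\ge cK$ and
\[
K=H-p(\log q)\le H+1+\log M .
\]
This is at most $Cn_\nu$ in case (W) and at most $C$ in case (D). Therefore $\Phi'(K)\ge c/\Theta$, and $\frac14\Phi'(K)I\ge\kappa\Phi(K)$ with $\kappa=c/\Theta\le1$. Since $\chi\le\Err$ always, and $Z\le3\Err^2$ when $\Err>1$, we deduce from \eqref{eq:drift} that
\begin{equation}\label{eq:dZ}
\di Z_t\le\big(-\kappa\mathbf 1_{\{t\text{ good}\}}Z_t+C\Lambda_t^3\Err_t^2\big)\dt+Z_t\,\sigma_t\cdot\di B_t .
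\end{equation}

\medskip\noindent\textit{Step 4: contraction.} Define
\[
\mathcal M_{s,t}=\exp\Big(\int_s^t\sigma_u\cdot\di B_u-\frac12\int_s^t|\sigma_u|^2\di u\Big),\qquad
\Xi_{s,t}=\mathcal M_{s,t}\exp\Big(-\kappa\int_s^t\mathbf 1_{\{u\text{ good}\}}\di u\Big).
\]
By \eqref{eq:dZ} and the product rule, $\di(Z_t/\Xi_{0,t})\le C\Lambda_t^3\Err_t^2\,\Xi_{0,t}^{-1}\dt$. Hence
\[
Z_t\le\Xi_{0,t}Z_0+C\int_0^t\Xi_{s,t}\Lambda_s^3\Err_s^2\ds .
\]
Given $\Y_s$, the variable $\mathcal M_{s,s+2}$ has mean one and second moment at most $e^{2\sigma_0^2}$. By the choice of $M$, $\E[\mathcal M_{s,s+2}\mathbf 1_{\mathcal B_s}|\Y_s]\le\frac12$. It follows that
\[
\E[\Xi_{s,s+2}\,|\,\Y_s]\le1-\tfrac12(1-e^{-\kappa/2})\le e^{-\kappa/8}.
\]
Iterating, $\E[\Xi_{s,t}|\Y_s]\le2e^{-\kappa(t-s)/16}$ for all $s\le t$. Together with \eqref{eq:source}, this gives
\begin{equation}\label{eq:EPhi}
\E\,\Phi(K_t)\le2e^{-ct/\Theta}\Phi(K_0)+C\Theta\eps_V^{2\beta}.
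\end{equation}
The stated bound follows, since $\Phi\le2$ and $\tv{\pi-p}^2\le2\Err^2+4\Phi(K)$.

If $p_0$ is matched, then $K(\mu|q_0)=K(\mu|p_0)+K(p_0|q_0)$, because $\log(p_0/q_0)\in V$. By Hoeffding's lemma,
\begin{equation}\label{eq:K0}
K_0\le K(\mu|q_0)=\mu(a_0)+\log\mu(e^{-a_0})\le\tfrac18(\osc a_0)^2\le\eps_V^2 .
\end{equation}
The first term of \eqref{eq:EPhi} is then absorbed by the second.\qed

\section{Dimension reduction for the Wonham filter}\label{sec:reduction}

Throughout this section we assume (W). Consider the random functions on $\Sp$
\[
M_{s,t}=\exp\Big(h\cdot(Y_t-Y_s)-\big(\lambda+\tfrac12|h|^2\big)(t-s)\Big),\qquad N_{s,t}=\frac{\nu(\rho_s)}{\nu(\rho_t)}M_{s,t}.
\]
Variation of constants in the equation for $\rho$ gives
\begin{equation}\label{eq:duhamel}
\pi_t=N_{0,t}\,\mu+\int_0^tN_{s,t}\,J^*\pi_s\ds .
\end{equation}
Since $\di\nu(\rho_t)=\nu(\rho_t)\,\pi_t(h)\cdot\di Y_t$, we have $N_{s,t}(i)=e^{-\lambda_i(t-s)}\mathcal N(h(i))$, where
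\begin{equation}\label{eq:N}
\mathcal N(y)=\exp\Big(\int_s^t(y-\pi_u(h))\cdot\di B_u-\frac12\int_s^t|y-\pi_u(h)|^2\di u\Big),\qquad y\in\R^k.
\end{equation}

\begin{lemma}\label{lemma:N}
For all $s\le t$, $\E[\supn{N_{s,t}}\,|\,\Y_s]\le Ce^{-\gamma(t-s)/2}$.
\end{lemma}
\begin{proof}
The function $\log\mathcal N$ is quadratic with Hessian $-(t-s)\mathrm{Id}$. Therefore
\[
\mathcal N(y+y')+\mathcal N(y-y')\ge2\mathcal N(y)e^{-|y'|^2(t-s)/2}.
\]
Averaging over $|y'|\le(1+t-s)^{-1/2}$, we get
\[
\sup_{|y|\le\supn h}\mathcal N(y)\le C(1+t-s)^{k/2}\int_{|y|\le\supn h+1}\mathcal N(y)\di y .
\]
Each $\mathcal N(y)$ has conditional mean one, and $\lambda\ge\gamma$.
\end{proof}

\begin{prop}\label{prop:space}
For every integer $\ell\ge C$ there is a space $V$, containing $1$ and the components of $h$, with $\dim V\le e^{C\ell^3}$ and $\eps_V\le Ce^{-c\ell}$.
\end{prop}
\begin{proof}
We first discard unlikely histories of the signal. We then approximate $\pi_t$ in a linear space, and finally take logarithms.

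\medskip\noindent\textit{Step 1.} Write $J_{ij}=\gamma\nu_j+\tilde J_{ij}$, with $\tilde J\ge0$. We may realize the signal with two kinds of jumps, self-jumps being allowed. \textit{Resets} occur at rate $\gamma$ and draw a new state from $\nu$. The other jumps follow $\tilde J$, at total rate at most $\Gamma$. Count time $0$ as a reset.

Let $m=\lceil e^2\Gamma\ell\rceil+\ell$. Let $\Omega_s$ be the event that the last reset before $s$ lies in $[s-\ell,s]$ and is followed by at most $m$ jumps up to time $s$. The Poisson tail bound gives $\Prob(\Omega_s^c)\le e^{-\gamma\ell}+e^{-\ell}$. Let $\pi^\circ_s$ be the density of $\Prob(X_s\in\cdot\,,\Omega_s\,|\,\Y_s)$. Then $0\le\pi_s^\circ\le\pi_s$ and $\E\,\nu(\pi_s-\pi_s^\circ)=\Prob(\Omega_s^c)$. By the Kallianpur--Striebel formula, $\pi_s^\circ$ is a mixture, with nonnegative scalar weights, of the functions
\begin{equation}\label{eq:words}
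M_{s_j,s}\,\tilde J^*M_{s_{j-1},s_j}\cdots\tilde J^*M_{s_0,s_1}f,
\end{equation}
where $j\le m$, $(s-\ell)^+\le s_0\le\dots\le s_j\le s$ and $f\in\{1,\mu\}$.

Fix $t$, and define
\[
\bar\pi=\mathbf 1_{\{t\le\ell\}}N_{0,t}\,\mu+\int_{(t-\ell)^+}^tN_{s,t}\,J^*\pi_s\ds .
\]
Define $\bar\pi^\circ$ in the same way, with $\pi_s^\circ$ in place of $\pi_s$. Then $\bar\pi^\circ\le\bar\pi\le\pi_t$. By \eqref{eq:J}, \eqref{eq:duhamel} and Lemma~\ref{lemma:N}, $\E\supn{\pi_t-\bar\pi^\circ}\le Ce^{-c\ell}$. We now use Markov's inequality, the bound $\E R_t\le C$ and the Gaussian tails of $W$. Outside an event of probability at most $Ce^{-c\ell}$,
\begin{equation}\label{eq:event}
\bar\pi^\circ\ge(1-e^{-c\ell})\pi_t,\qquad |Y_u-Y_{u'}|\le C\ell\quad\text{for }u,u'\in[(t-2\ell)^+,t].
\end{equation}

\medskip\noindent\textit{Step 2.} Assume \eqref{eq:event}, and let $\psi=(h_1,\dots,h_k,\lambda+\frac12|h|^2)$. Each factor $M$ appearing in $\bar\pi^\circ$ has the form $e^{y\cdot\psi}$ with $|y|\le C\ell$. By Taylor's formula it agrees, up to a factor in $[1-e^{-\ell},1+e^{-\ell}]$, with a polynomial in $\psi$ of degree at most $C\ell$. Replace every factor by its polynomial, and call the resulting function $\phi$. There are at most $m+2$ factors in each term, and all operators and weights are nonnegative. Hence
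\begin{equation}\label{eq:phi}
\supn{\phi/\pi_t-1}\le Ce^{-c\ell}.
\end{equation}
By \eqref{eq:words}, $\phi$ lies in the deterministic space $\mathcal W$ spanned by the functions $P\mu$ and
\[
P\,J^*P_j\,\tilde J^*P_{j-1}\cdots\tilde J^*P_0f,\qquad j\le m,\quad f\in\{1,\mu\},
\]
where $P,P_0,\dots,P_j$ are monomials in $\psi$ of degree at most $C\ell$. This space does not depend on $t$, and $\dim\mathcal W\le e^{C\ell\log\ell}$.

\medskip\noindent\textit{Step 3.} Partition $\Sp$ into at most $(C\ell)^{k+1}$ cells, on each of which every component of $\psi$ varies by at most $1/\ell$. For $s\in[(t-\ell)^+,t]$, the function $M_{s,t}$ varies by a bounded factor on each cell. The functions $\mu$ and $J^*\pi_s$ vary by a bounded factor on all of $\Sp$. So $\bar\pi$ varies by a bounded factor on each cell. By \eqref{eq:event} and \eqref{eq:phi} the same holds for $\phi$, say with factor $C_1$.

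On $[1/C_1,1]$, the logarithm is within $e^{-\ell}$ of its Taylor polynomial at $1$ of degree $C\ell$. Dividing $\phi$ by its maximum over a cell, we see that on this cell $\log\phi$ is within $e^{-\ell}$ of a polynomial in $\phi$ of degree $C\ell$.

Let $V$ be spanned by the components of $h$, and by all products of the indicator of a cell with at most $C\ell$ elements of $\mathcal W$. Then $1\in V$ and $\dim V\le e^{C\ell^2\log\ell}$. On the event \eqref{eq:event} we have $\dist(\log\pi_t,V)\le Ce^{-c\ell}$. On its complement we use $\dist(\log\pi_t,V)\le[U_t]$, Lemma~\ref{lemma:moments} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Apply Theorem~\ref{thm:oracle}, with $\beta=\frac12$, to the space of Proposition~\ref{prop:space}. The mean square error is at most $Cn_\nu^Se^{-c\ell}$ for all $t$. This is at most $\eps^2$ for $\ell=\lceil C\log(n_\nu/\eps)\rceil$.
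\end{proof}

\section{On the optimality of spectral projection filters}\label{sec:optimal}

In this section we assume (D) and write $p=p^N$. Let $\|\varphi\|_s=\|(1-\Delta)^{s/2}\varphi\|_{L^2(\nu)}$, and let $P_N$ be the orthogonal projection onto $V_N$ in $L^2(\nu)$.

We first check (A2). Suppose $\varphi\in V_N$ is constant on a set of positive volume. The gradient of a smooth function vanishes almost everywhere on each of its level sets. Iterating, all derivatives of $\varphi$ of positive order vanish at some point $x$. The component of $\varphi$ in a nonzero eigenspace is a linear combination of $\Delta\varphi,\Delta^2\varphi,\dots$, so it vanishes to infinite order at $x$. By Aronszajn's unique continuation theorem \cite{aronszajn}, such an eigenfunction is zero. Hence $\varphi$ is constant.

\subsection{The Hilbert error}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(i)]
By Sobolev embedding, $[(1-P_N)\log\pi_t]\le CN^{-m}\|\log\pi_t\|_{m+d+1}$. By \eqref{eq:smooth} below, it follows that $\eps_{V_N}\le C_mN^{-m}$ for every $m$.

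We pass from entropy to the Hilbert metric with an inverse inequality, as is usual for exponential families \cite{bs}. Let $q$ be the comparison process of Section~\ref{sec:bounds}, and let $v=\log(p/q)\in V_N$. We have $\supn{\nabla v}\le C\|v\|_{d+1}\le CN^{d+1}\supn v$. So $|v|\ge\frac12\supn v$ on a ball of volume at least $cN^{-d(d+1)}$. Moreover,
\[
K=q(ve^v-e^v+1)\ge c\,q(\min\{v^2,1\}),
\]
and $\min q\ge1/(eR)$ when $[a]\le1$. Using \eqref{eq:Phi} and the triangle inequality, we obtain
\begin{equation}\label{eq:hilbert}
\min\{\hilbert(\pi_t,p_t),1\}\le[a_t]+C\big(N^{d(d+1)}R_t\,\Phi(K_t)\big)^{1/2},
\end{equation}
which is trivially true when $[a_t]>1$ as well. Now take expectations and use \eqref{eq:source}, \eqref{eq:EPhi} and \eqref{eq:K0}. The claim follows, as $\tanh(x/4)\le\min\{x,1\}$.
\end{proof}

The same estimates control suprema over $[0,T]$. By \eqref{eq:a}, $\E\sup_{t\le T}[a_t]\le C_{m,T}N^{-m}$. By \eqref{eq:drift} and optional stopping, $\Prob(\sup_{t\le T}\Phi(K_t)\ge x)\le C_{m,T}N^{-m}/x$. As $\sup_{t\le T}R_t<\infty$ almost surely, \eqref{eq:hilbert} yields
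\begin{equation}\label{eq:supH}
\Prob\Big(\sup_{t\le T}\hilbert(\pi_t,p_t)\ge N^{-d-1}\Big)\longrightarrow0\qquad\text{as }N\to\infty .
\end{equation}

\subsection{Comparison with the oracle}

The oracle matches the moments of $\pi_t$ on $V_N$ exactly. We show that the moment error of the projection filter is smaller than its total error by a factor $N$. This is a negative-norm estimate of the kind used for Galerkin methods \cite{thomee}.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(ii)]
Fix $M>1$ and let
\[
\tau=T\wedge\inf\{t:R_t\ge M\text{ or }\hilbert(\pi_t,p_t)\ge N^{-d-1}\}.
\]
By \eqref{eq:supH}, $\limsup_N\Prob(\tau<T)\to0$ as $M\to\infty$. So it suffices to prove the claim with the integrals stopped at $\tau$. Constants may now depend on $M$ and $T$. Before $\tau$, both $\pi$ and $p$ take values in $[1/(eM),eM]$. Let $y=\pi-p$ and $z=P_Ny$, and note that $z_0=0$.

\medskip\noindent\textit{Step 1: the moment error.} Subtracting \eqref{eq:PF} from \eqref{eq:KS}, we find
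\[
\di z=(\Delta z+P_NF_0)\dt+P_NF_1\cdot\di B,
\]
where, with $y(h)=\nu(yh)$,
\[
F_0=-\diver(by)-p\,(h-p(h))\cdot y(h),\qquad F_1=(h-\pi(h))\,y-y(h)\,p .
\]
Before $\tau$ we have $\|F_0\|_{-2}+\|F_1\|_{-1}\le C\|y\|_{-1}$. Also $\|z\|_{-1}^2\le\|y\|_{-1}^2\le\|z\|_{-1}^2+N^{-2}\|y\|_0^2$. By It\^o's formula, the drift of $\|z\|_{-1}^2$ is at most
\[
-2\|z\|_0^2+2\|z\|_{-1}^2+2\|z\|_0\|F_0\|_{-2}+\|F_1\|_{-1}^2\le-\|z\|_0^2+C\|z\|_{-1}^2+CN^{-2}\|y\|_0^2 .
\]
Moreover, $K(\pi|p)\ge\nu\big((\sqrt\pi-\sqrt p)^2\big)\ge c\|y\|_0^2$. Applying optional stopping to $e^{-Ct}\|z_t\|_{-1}^2$, we get for every stopping time $\tau'\le\tau$
\begin{equation}\label{eq:z}
\E\int_0^{\tau'}\|z_t\|_0^2\dt\le CN^{-2}\,\E\int_0^{\tau'}K(\pi_t|p_t)\dt .
\end{equation}

\medskip\noindent\textit{Step 2: the excess entropy.} Before $\tau$ we have $\supn z\le CN^d\|y\|_0\le C/N$. Hence $z/p\ge-1$ for large $N$. Let $q\in\Fam_{V_N}$ and $u=\log(q/p)$. Since $u\in V_N$ and $p(e^u)=1$,
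\[
K(\pi|p)-K(\pi|q)=\pi(u)=\nu(zu)+p(u)=p\Big(\frac zp\,u-(e^u-1-u)\Big).
\]
For $x\ge-1$ and $u\in\R$ we have $xu-(e^u-1-u)\le(1+x)\log(1+x)-x\le x^2$. Therefore
\begin{equation}\label{eq:excess}
0\le K(\pi|p)-\inf_{q\in\Fam_{V_N}}K(\pi|q)\le\nu(z^2/p)\le C\|z\|_0^2 .
\end{equation}

\medskip\noindent\textit{Step 3: conclusion.} Let $\mathcal K_t=\int_0^{t}K(\pi_s|p_s)\ds$, and let $\mathcal X_t$ be the integral over $[0,t]$ of the difference in \eqref{eq:excess}. By \eqref{eq:z}, $\E\mathcal X_{\tau'}\le CN^{-2}\E\mathcal K_{\tau'}$ for all stopping times $\tau'\le\tau$. Take $\tau'=\tau\wedge\inf\{t:\mathcal K_t>x\}$ and $\delta'=\delta/(1+\delta)$. Markov's inequality gives
\[
\Prob\big(\mathcal X_\tau>\delta'x/2,\ \mathcal K_\tau\le x\big)\le CN^{-2}/\delta'\qquad\text{for all }x>0.
\]
We have $\mathcal K_\tau\le T$, because $K(\pi|p)\le\hilbert(\pi,p)\le1$ before $\tau$. Summing over the $O(N^{3/2})$ values $x=2^{-j}T$ which exceed $e^{-N^{3/2}}$,
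\[
\Prob\big(\mathcal X_\tau>\delta'\mathcal K_\tau,\ \mathcal K_\tau>e^{-N^{3/2}}\big)\le CN^{-1/2}/\delta' .
\]
Outside this event, either $\mathcal K_\tau\le e^{-N^{3/2}}$ or $\mathcal K_\tau\le(1+\delta)(\mathcal K_\tau-\mathcal X_\tau)$. This is the claim.
\end{proof}

\appendix
\section{Moment estimates for the optimal filter}\label{app:moments}

\begin{proof}[Proof of Lemma~\ref{lemma:moments} in case {\rm(W)}]
By \eqref{eq:J} and \eqref{eq:duhamel},
\[
\min\pi_t\ge c\inf_{(t-1)^+\le u\le t}\ \min N_{u,t}.
\]
For such $u$, \eqref{eq:N} gives $-\log N_{u,t}\le C+\supn h|B_t-B_u|+|\int_u^t\pi_s(h)\cdot\di B_s|$ on $\Sp$. The supremum of the right-hand side over $u$ has Gaussian tails, conditionally on $\Y_{(t-1)^+}$. This proves both statements about $R_t$.

By \eqref{eq:duhamel} and Lemma~\ref{lemma:N}, $\E\max\pi_t\le C$. So $[U_t]=\log\max\pi_t+\log R_t$ has bounded moments of all orders. Finally, \eqref{eq:J} gives $\supn{\mathsf TF}\le\Gamma(R_t+1)\supn F$, and so each $F\in\mathcal A$ is bounded by a polynomial in $R_t$.
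\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:moments} in case {\rm(D)}]
The quantities $R_t$, $[U_t]$, $\supn{F_t}$ and $[F_t]$ are bounded by polynomials in $\supn{1/\pi_t}$ and some norm $\|\pi_t\|_{C^j}$. So it suffices to show that, for all $j$ and $m$,
\begin{equation}\label{eq:smooth}
\E\big[(\|\pi_t\|_{C^j}+\supn{1/\pi_t})^m\,\big|\,\Y_s\big]\le C
\end{equation}
when $s+1\le t\le s+2$, and also when $s=0$ and $t\le1$.

Consider the first case. By \eqref{eq:girsanov} and a time shift, we may assume that $s=0$, that $Y$ is a Brownian motion, and that $\rho_0$ is an arbitrary smooth positive probability density. Then $\|\rho_0\|_{-d}\le C$ by Sobolev embedding. For each integer $i$, multiplication by a smooth function is bounded in $\|\cdot\|_i$. Hence It\^o's formula gives
\begin{equation}\label{eq:energy}
\di\|\rho_t\|_i^2\le\big(-\|\rho_t\|_{i+1}^2+C\|\rho_t\|_i^2\big)\dt+\sigma^{(i)}_t\cdot\di Y_t,\qquad|\sigma^{(i)}_t|\le C\|\rho_t\|_i^2 .
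\end{equation}
Let $Q_t=\sum_{i=0}^{i_0}\frac{t^i}{i!}\|\rho_t\|_{i-d}^2$. The derivative of each weight is absorbed by the dissipation of the preceding term. Thus $Q$ has drift at most $CQ$, and diffusion coefficient at most $CQ$ in norm. So all moments of $Q_t$ are bounded for $t\le2$. Taking $i_0$ large, we get $\E\|\rho_t\|_{C^j}^m\le C$ for $t\in[1,2]$.

For the lower bound, let $X'$ be a copy of the signal with initial law $\rho_0$, independent of $Y$, and let $\E'$ integrate over $X'$ only. The density $k_t$ of $X'_t$ satisfies $k_t\ge c$ for $t\in[1,2]$, by positivity of the heat kernel of $L$. The Kallianpur--Striebel formula reads
\[
\rho_t(x)=k_t(x)\,\E'[\mathcal L_t\,|\,X'_t=x],\qquad\mathcal L_t=\exp\Big(\int_0^th(X'_u)\cdot\di Y_u-\frac12\int_0^t|h(X'_u)|^2\di u\Big).
\]
By Jensen's inequality, $\E\,\nu(\rho_t^{-m})\le C\,\E\E'\mathcal L_t^{-m}\le C$ for all $m$. Since $\nabla(1/\rho_t)=-\nabla\rho_t/\rho_t^2$, the embedding of $W^{1,m}$ into $L^\infty$ for $m>d$ bounds all moments of $\supn{1/\rho_t}$. As $\min\rho_t\le\nu(\rho_t)\le\max\rho_t$, we obtain \eqref{eq:smooth}.

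In the second case, $\rho_0=\mu$ is a fixed smooth positive density. We then use \eqref{eq:energy} without weights, and $k_t\ge c$ holds for all $t\le1$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{afg} G.~W. Alldredge, M.~Frank and J.~Giesselmann. On the convergence of the regularized entropy-based moment method for kinetic equations. arXiv:2105.10274, 2021.

\bibitem{abr} J.~Armstrong, D.~Brigo and E.~Rossi Ferrucci. Optimal approximation of SDEs on submanifolds: the It\^o-vector and It\^o-jet projections. \textit{Proc. London Math. Soc.} 119, 2019.

\bibitem{aronszajn} N.~Aronszajn. A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. \textit{J. Math. Pures Appl.} 36, 1957.

\bibitem{az} R.~Atar and O.~Zeitouni. Exponential stability for nonlinear filtering. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 33, 1997.

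\bibitem{ask} B.~Azimi-Sadjadi and P.~S. Krishnaprasad. Approximate nonlinear filtering and its application in navigation. \textit{Automatica} 41, 2005.

\bibitem{bc} A.~Bain and D.~Crisan. \textit{Fundamentals of Stochastic Filtering}. Springer, 2009.

\bibitem{bgl} D.~Bakry, I.~Gentil and M.~Ledoux. \textit{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{bn} O.~Barndorff-Nielsen. \textit{Information and Exponential Families in Statistical Theory}. Wiley, 1978.

\bibitem{bs} A.~R. Barron and C.-H. Sheu. Approximation of density functions by sequences of exponential families. \textit{Ann. Statist.} 19, 1991.

\bibitem{bk} X.~Boyen and D.~Koller. Tractable inference for complex stochastic processes. In \textit{Proc. 14th Conf. on Uncertainty in Artificial Intelligence}, 1998.

\bibitem{brigo95} D.~Brigo. On the nice behaviour of the Gaussian projection filter with small observation noise. \textit{Systems Control Lett.} 26, 1995.

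\bibitem{brigo22} D.~Brigo. Optimal projection filters. arXiv:2205.01594, 2022.

\bibitem{bhl} D.~Brigo, B.~Hanzon and F.~Le Gland. Approximate nonlinear filtering by projection on exponential manifolds of densities. \textit{Bernoulli} 5, 1999.

\bibitem{bp} D.~Brigo and G.~Pistone. Optimal approximations of the Fokker--Planck--Kolmogorov equation: projection, maximum likelihood eigenfunctions and Galerkin methods. arXiv:1603.04348, 2016.

\bibitem{cvh} P.~Chigansky and R.~Van Handel. Model robustness of finite state nonlinear filtering over the infinite time horizon. \textit{Ann. Appl. Probab.} 17, 2007.

\bibitem{coc} J.~M.~C. Clark, D.~L. Ocone and C.~Coumarbatch. Relative entropy and error bounds for filtering of Markov processes. \textit{Math. Control Signals Systems} 12, 1999.

\bibitem{cf} S.~N. Cohen and E.~Fausti. Exponential contractions and robustness for approximate Wonham filters. arXiv:2305.02256, 2023.

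\bibitem{dafermos} C.~M. Dafermos. The second law of thermodynamics and stability. \textit{Arch. Rational Mech. Anal.} 70, 1979.

\bibitem{ezs} M.~F. Emzir, Z.~Zhao and S.~S\"arkk\"a. Multidimensional projection filters via automatic differentiation and sparse-grid integration. arXiv:2112.10594, 2021.

\bibitem{kushner} H.~J. Kushner. Approximations to optimal nonlinear filters. \textit{IEEE Trans. Automat. Control} 12, 1967.

\bibitem{lgo} F.~Le Gland and N.~Oudjane. Stability and uniform approximation of nonlinear filters using the Hilbert metric and application to particle filters. \textit{Ann. Appl. Probab.} 14, 2004.

\bibitem{levermore} C.~D. Levermore. Moment closure hierarchies for kinetic theories. \textit{J. Stat. Phys.} 83, 1996.

\bibitem{thomee} V.~Thom\'ee. \textit{Galerkin Finite Element Methods for Parabolic Problems}. 2nd ed., Springer, 2006.

\end{thebibliography}

\end{document}
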